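\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\idx}{\mathrm{idx}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\title{Unbounded Index for Context-Free Finite-Visit Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the index of context-free languages, that is, the number of
nonterminals that a derivation must hold at once. We show that a context-free
language can be finite-visit (equivalently, a matrix language of finite index)
and still have no context-free grammar of finite index. Our example is produced
by two passes over a regular control language. Yet every context-free grammar
for it needs index $(\frac12-o(1))\log n$ on words of length at most $n$. This
bound is tight, and it holds even for grammars that depend on $n$ and have size
polynomial in $n$. The same construction gives languages whose index is
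unbounded but stays below any prescribed computable, nondecreasing, unbounded
function. It follows that no language of infinite index is a rational image of
all the others.
\end{abstract}

\section{Introduction}

This paper is about the \emph{index} of context-free languages: the number of
nonterminal occurrences that a derivation has to keep at the same time. Index
$O(\log n)$ always suffices for words of length $n$, and for Dyck languages no
constant does \cite{Yntema,Salomaa}. The languages for which a constant
suffices are called finite-index, derivation-bounded or quasi-rational
\cite{GS,Berstel}.

One can also bound the index of stronger devices. Matrix grammars of finite
index, ET0L systems of finite index, one-way finite-visit checking automata and
the outputs of deterministic two-way transducers all define the same family
\cite{Rajlich,Greibach78,Latteux}. We call its members \emph{finite-visit}
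languages. For a context-free language $L$ this leaves two notions of finite
index: (\emph{i})~some context-free grammar for $L$ has finite index, and
(\emph{ii})~$L$ is finite-visit. Clearly (\emph{i}) implies (\emph{ii}). Does
(\emph{ii}) imply (\emph{i})?

The question goes back to the study of these families in the late
1970s \cite{Greibach78,Latteux}.\footnote{We have not traced its first
appearance in print, and we know of no published answer.} The known results
point to a positive answer, because the standard examples that violate
(\emph{i}) also violate (\emph{ii}). This was proved by Ehrenfeucht and
Rozenberg for Dyck languages with sufficiently many kinds of brackets
\cite{ER}, and by Rozoy for a single kind \cite{Rozoy}.

We show that the answer is negative. Our counterexample has the form
$\{g(c)\,h(c)\mid c\in R\}$, where $R$ is regular and $g,h$ are morphisms, so
it has a matrix grammar of index $2$. Its index as a context-free language is
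logarithmic, the largest possible order (Theorem~\ref{thm:log}). It cannot even
be built from linear and one-counter languages by substitution
(Corollary~\ref{cor:gre}).

The construction also settles two related questions. First, there is no gap
between bounded and logarithmic index: the index of a language can grow like
$\log\log n$, or as slowly as any computable bound allows
(Theorem~\ref{thm:slow} and Corollary~\ref{cor:slow}). Second, finite index
cannot be characterized by a forbidden language. For every context-free $K$ of
infinite index, some context-free language of infinite index does not have $K$
as a rational image (Corollary~\ref{cor:least}).

The proof has two steps:
\begin{enumerate}
\item We write two bit strings twice, once side by side and once spread over
the opening and closing brackets of a binary tree. Two passes can test their
equality on the first copy, and a pushdown can test it on the second. Both
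devices can recognize the words in which the copies are inconsistent. Once
those words are added, the two devices define the same language.
\item We show that any grammar for this language must compare the two strings
block by block. Since the spans of a parse tree do not cross, almost all these
comparisons take place between matching brackets. The parse tree then contains
a large complete binary tree.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:valid} defines the
languages. Section~\ref{sec:links} states the facts about parse trees that we
need, Section~\ref{sec:main} gives the main results, and
Section~\ref{sec:related} discusses earlier work. Complete proofs are in the
appendix.

\section{Preliminaries}\label{sec:prelim}

We write $|w|$ for the length of a word $w$, $w^R$ for its reversal and
$\varepsilon$ for the empty word. Logarithms are in base $2$.

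A \emph{grammar} $G$ is a context-free grammar with a start symbol, and $L(G)$
is its language. Its \emph{size} $|G|$ is the number of its nonterminals plus
the sum of $1+|\alpha|$ over its productions $X\to\alpha$. The \emph{index} of a
derivation is the largest number of nonterminal occurrences in one of its
sentential forms. For $w\in L(G)$, let $\idx_G(w)$ be the least index of a
derivation of $w$, and put
\[
\idx_G(n)=\max\{\idx_G(w)\mid w\in L(G),\ |w|\le n\},
\]
where $\max\emptyset=0$. A context-free language has \emph{finite index} if
$\idx_G$ is bounded for some grammar $G$ that generates it, and \emph{infinite
index} otherwise.

A grammar is \emph{binary} if all its right-hand sides have length at most $2$.
We make a grammar $G$ binary by replacing each production
$X\to\alpha_1\cdots\alpha_m$ with $m\ge3$ by
\[
X\to\alpha_1X_1,\quad X_1\to\alpha_2X_2,\quad\ldots,\quad
X_{m-2}\to\alpha_{m-1}\alpha_m,
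\]
where the $X_j$ are fresh. The result has at most $|G|$ nonterminals. Applying
each such chain without interruption shows that the index of every word grows
by at most $1$.

We use the standard closure properties of rational relations \cite{Berstel}. A
\emph{rational image} of $L$ is a language $\rho(L)$ with $\rho$ a rational
relation. A language is \emph{linear} if and only if it equals
$\{xy^R\mid(x,y)\in\rho\}$ for a rational relation $\rho$ \cite{Rosenberg}.
Linear languages have grammars of index $1$. A \emph{single-reset} language
\cite{BGW} is one of the form $\{xy\mid(x,y)\in\rho\}$ with $\rho$ rational.
Both families are closed under finite union.

By Nivat's theorem, a single-reset language equals $\{g(c)h(c)\mid c\in R\}$
for a regular $R$ and morphisms $g,h$. It is therefore the output of a
transducer that reads $c$ twice, and hence finite-visit. A matrix grammar
generates it with index $2$, by producing $g(c)$ and $h(c)$ in parallel.

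\section{Valid Words and Their Two Descriptions}\label{sec:valid}

Let $A=\{e,a,0,1\}$ and let $\bar A=\{\bar e,\bar a,\bar0,\bar1\}$ be a disjoint
copy. The \emph{mirror} of $w=c_1\cdots c_m\in A^*$ is
$\overline{w}=\bar c_m\cdots\bar c_1$. Let $\mathcal D$ be the Dyck language in
which each $c\in A$ is closed by $\bar c$.

Let $N$ and $B$ be odd positive integers. We view $\{1,\ldots,N\}$ as a binary
tree in which vertex $i$ has children $2i$ and $2i+1$ whenever $2i<N$.
\emph{Level} $j$ consists of the vertices $i$ with $2^j\le i<2^{j+1}$. For tuples
$\uu=(u_1,\ldots,u_N)$ and $\vv=(v_1,\ldots,v_N)$ of words in $\{0,1\}^B$, define
\begin{align*}
t_i&=e\,a^{iB}u_i\;\;t_{2i}\;t_{2i+1}\;\;\overline{e\,a^{iB}v_i}
 \quad\text{for } i\le N,\qquad t_i=\varepsilon\quad\text{for } i>N,\\
W(\uu,\vv)&=a^Bu_1\cdots u_N\;\#\;a^Bv_1\cdots v_N\;\#\;t_1 .
\end{align*}
The two factors that end just before a $\#$ are the \emph{fields}. The factors
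$e\,a^{iB}u_i$ and $\overline{e\,a^{iB}v_i}$ are the \emph{opening} and
\emph{closing records} of $i$. The letters $a$ serve as addresses: a bit of $u_i$
has the same position in $a^{iB}u_i$ as in the first field.

\begin{example}
For $N=3$, $B=1$ and $\uu=\vv=(0,1,1)$, with dots between the records,
\[
W(\uu,\vv)=a011\,\#\,a011\,\#\;ea0\cdot eaa1\cdot\bar1\bar a\bar a\bar e\cdot
eaaa1\cdot\bar1\bar a\bar a\bar a\bar e\cdot\bar0\bar a\bar e .
\]
\end{example}

\noindent{\bf Tails.}
To control the length of these words, we append a computation. Let $\mathcal M$
be a deterministic counter machine that halts on every input. A step reads the
state, tests each counter for zero, changes the state and adds $-1$, $0$ or $1$
to each counter. We write a configuration as $q\,c_1^{n_1}\cdots c_d^{n_d}$ over
a fresh alphabet $\Theta$. The \emph{trace} $\tau(N)$ is the concatenation of
the configurations of the run that starts in $q_0c_1^N$.

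A \emph{tail} is either such a trace map $\tau$, or the \emph{empty tail}, for
which $\Theta=\emptyset$ and $\tau(N)=\varepsilon$. Fix a tail, and let
$\Sigma=A\cup\bar A\cup\{\#\}\cup\Theta$. The words $W(\uu,\vv)\tau(N)$ are
\emph{valid}, and all other words of $\Sigma^*$ are \emph{invalid}. A valid word
determines $N$, $B$, $\uu$ and $\vv$. Our language is
\[
L_\tau=\Sigma^*\setminus\{W(\uu,\vv)\,\tau(N)\mid N,B\text{ odd},\ \uu\ne\vv\}.
\]
For the empty tail we denote it by $L_0$.

\begin{lemma}\label{lem:invalid}
The set of invalid words is both linear and single-reset.
\end{lemma}

The reason is that every invalid word has a defect which can be found by
comparing two numbers. On valid words, the condition $\uu=\vv$ has two
equivalent forms: the fields are equal, or $t_1\in\mathcal D$. This gives two
descriptions of $L_\tau$.

\begin{lemma}\label{lem:upper}
The language $L_\tau$ is single-reset and context-free. It has a grammar in
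which every invalid word has index $1$ and every word $W(\uu,\uu)\tau(N)$ has
index at most $\log N+1$.
\end{lemma}

\section{Links in Parse Trees}\label{sec:links}

In this section $G$ is a binary grammar. The \emph{span} of a node of a parse
tree is the interval of positions of the terminal leaves below it. Two nodes
whose spans meet lie on a common branch, so any two spans are disjoint or
nested. For intervals $I,J$ we write $I<J$ if $I$ lies entirely to the left of
$J$. In that case, a nonterminal node \emph{links} $(I,J)$ if its span begins in
$I$ and ends in $J$. It \emph{separates} $(I,J)$ if its span contains one of the
two intervals and is disjoint from the other.

\begin{lemma}\label{lem:link}
If $I<J$ are intervals with at least two positions each, then some node of the
parse tree links or separates $(I,J)$.
\end{lemma}

Parts of a word that have been separated can be replaced independently.

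\begin{lemma}\label{lem:swap}
Let $T,T'$ be parse trees of words $w,w'\in L(G)$ of equal length. Let
$\mu_1,\ldots,\mu_r$ and $\mu'_1,\ldots,\mu'_r$ be nonterminal nodes of $T$ and
$T'$, where $\mu_k$ and $\mu'_k$ have the same label and the same nonempty span.
Call two positions equivalent if each of these spans contains both or neither.
Then $L(G)$ contains every word of length $|w|$ that, on each equivalence class,
agrees with $w$ or agrees with $w'$.
\end{lemma}

The last lemma is the usual lower bound on the index in terms of the Strahler
number.

\begin{lemma}\label{lem:strahler}
Let $s\ge1$. Suppose that a parse tree has a nonterminal node $\nu_i$ for each
vertex $i$ of a complete binary tree with $s$ levels. Suppose also that,
whenever $i',i''$ are the children of $i$, the nodes $\nu_{i'},\nu_{i''}$ are
incomparable descendants of $\nu_i$. Then every derivation with this parse tree
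has index at least $s$.
\end{lemma}

\section{Bounds on the Index of $L_\tau$}\label{sec:main}

All our lower bounds come from one statement about words of a fixed length. We
first outline its proof. Each vertex $i$ owns four blocks of $W(\uu,\vv)$, two
holding $u_i$ and two holding $v_i$. If a parse tree links no $u_i$-block with a
$v_i$-block, then four nodes separate them. Their labels and spans take only
$O(\log(\kappa n))$ bits to describe, where $\kappa$ is the number of
nonterminals and $n$ is the length of the word. When $B$ is much larger than
this, counting shows that for some word every vertex has a link. At most three
vertices per level can have a link that involves a field. All other vertices
have a link between their own two records, so Lemma~\ref{lem:strahler} applies.

\begin{proposition}\label{prop:main}
Let $N\ge1$ and $B\ge3$ be odd, and let $n$ be the common length of the words
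$W(\uu,\vv)\tau(N)$ with these parameters. Let $G$ be a binary grammar with
$\kappa$ nonterminals that generates such a word if and only if $\uu=\vv$. If
\begin{equation}\label{eq:count}
2^B>N\kappa^4n^8,
\end{equation}
then $\idx_G(n)\ge h-\log(3h)-1$, where $h=\lfloor\log(N+1)\rfloor$.
\end{proposition}

\subsection{The Empty Tail}

\begin{theorem}\label{thm:log}
The language $L_0$ is context-free and single-reset, hence finite-visit, and it
has infinite index. More precisely:
\begin{enumerate}
\item some grammar $G$ for $L_0$ satisfies $\idx_G(n)\le\frac12\log n+1$ for all
$n\ge1$;
\item for every constant $c$ and all large $n$, each grammar $G$ of size at most
$n^c$ that agrees with $L_0$ on all words of length at most $n$ satisfies
\[
\idx_G(n)\ge\tfrac12\log n-2\log\log n-O(1).
\]
\end{enumerate}
\end{theorem}

On words of length at most $n$, a counter can be replaced by polynomially many
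states. The second item therefore also excludes Greibach's family
\cite{Greibach70}, which properly contains the languages of finite index.

\begin{corollary}\label{cor:gre}
The language $L_0$ is not in the closure under substitution of the linear and
the one-counter languages.
\end{corollary}

\subsection{Arbitrary Traces}

\begin{theorem}\label{thm:slow}
Let $\tau$ be a trace map with $|\tau(N)|\ge N^4$ for all $N$. For
$n\ge|\tau(1)|$, let $m(n)$ be the largest odd $N$ such that $|\tau(N)|\le n$.
Then $L_\tau$ is context-free and single-reset, and it has infinite index. More
precisely:
\begin{enumerate}
\item some grammar $G$ for $L_\tau$ satisfies $\idx_G(n)\le\log m(n)+1$;
\item every grammar $G$ for $L_\tau$ satisfies
$\idx_G(2n)\ge\log m(n)-\log\log m(n)-O(1)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For instance, a machine that computes $2^{4N}$ by repeated doubling has
$|\tau(N)|=2^{\Theta(N)}$. The best grammars for the resulting language have
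index $(1+o(1))\log\log n$. Slower machines give slower growth.

\begin{corollary}\label{cor:slow}
Let $f\colon\mathbb N\to\{1,2,\ldots\}$ be computable, nondecreasing and
unbounded. Some single-reset context-free language of infinite index has a
grammar $G$ with $\idx_G(n)\le f(n)$ for all $n$.
\end{corollary}

Taking a rational image does not increase the growth of the index, up to
constants. Conversely, a language of infinite index admits a computable lower
bound that applies to all its grammars. With Corollary~\ref{cor:slow}, these two
facts give our last result.

\begin{corollary}\label{cor:least}
For every context-free language $K$ of infinite index, there is a context-free
language $L$ of infinite index such that $K$ is not a rational image of $L$.
\end{corollary}

\section{Related Work}\label{sec:related}

Languages of infinite index were exhibited by Yntema \cite{Yntema}, Ginsburg and
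Spanier \cite{GS} and Salomaa \cite{Salomaa}. Dikovsky \cite{Dikovsky}
determined the order of growth of a closely related measure, the density of
derivation trees, for the language of binary bracket sequences. The results of
Ehrenfeucht and Rozenberg \cite{ER} and of Rozoy \cite{Rozoy} place Dyck
languages outside the finite-visit family. P\u{a}un \cite{Paun} drew
consequences of \cite{ER} for matrix languages.

The closest constructions are those of Wagner \cite{Wagner} and Brandenburg
\cite{Brandenburg}. They describe one language by two different kinds of
storage, and so refute conjectures that the common power of a pushdown and a
reset tape or queue is that of a counter. As far as we know, their work does not
address infinite index. Accepting all ill-formed encodings is the classical
technique of invalid computations \cite{Hartmanis}. Counting labelled spans in
order to exchange parts of parse trees is the principle of the interchange lemma
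of Ogden, Ross and Winklmann \cite{ORW}. We apply it to four nodes at once, so
that the exchanged word remains valid.

Our grammars are ambiguous. We do not know whether an unambiguous or a
deterministic context-free language of infinite index can be finite-visit.

\begin{thebibliography}{99}
\bibitem{Berstel} J.~Berstel. \emph{Transductions and Context-Free Languages}.
Teubner, 1979.
\bibitem{BGW} R.~V. Book, S.~A. Greibach, and C.~Wrathall. Reset machines.
\emph{J. Comput. Syst. Sci.} 19, 1979.
\bibitem{Brandenburg} F.~J. Brandenburg. On the intersection of stacks and
queues. \emph{Theor. Comput. Sci.} 58, 1988.
\bibitem{Dikovsky} A.~Ya. Dikovsky. Density: a measure of derivation complexity
in a context-free grammar. \emph{Probl. Peredachi Inf.} 8(2), 1972.
\bibitem{ER} A.~Ehrenfeucht and G.~Rozenberg. On some context-free languages
that are not deterministic ET0L languages. \emph{RAIRO Inform. Th\'eor.} 11(4),
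1977.
\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Derivation-bounded languages.
\emph{J. Comput. Syst. Sci.} 2, 1968.
\bibitem{Greibach70} S.~A. Greibach. Chains of full AFL's. \emph{Math. Systems
Theory} 4, 1970.
\bibitem{Greibach78} S.~A. Greibach. One way finite visit automata.
\emph{Theor. Comput. Sci.} 6(2), 1978.
\bibitem{Hartmanis} J.~Hartmanis. Context-free languages and Turing machine
computations. \emph{Proc. Sympos. Appl. Math.} 19, AMS, 1967.
\bibitem{Latteux} M.~Latteux. Substitutions dans les EDT0L-syst\`emes
ultralin\'eaires. \emph{Inform. Control} 42, 1979.
\bibitem{ORW} W.~Ogden, R.~J. Ross, and K.~Winklmann. An ``interchange lemma''
for context-free languages. \emph{SIAM J. Comput.} 14, 1985.
\bibitem{Paun} Gh.~P\u{a}un. Some consequences of a result of Ehrenfeucht and
Rozenberg. \emph{RAIRO Inform. Th\'eor.} 14(1), 1980.
\bibitem{Rajlich} V.~Rajlich. Absolutely parallel grammars and two-way
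finite-state transducers. \emph{J. Comput. Syst. Sci.} 6, 1972.
\bibitem{Rosenberg} A.~L. Rosenberg. A machine realization of the linear
context-free languages. \emph{Inform. Control} 10, 1967.
\bibitem{Rozoy} B.~Rozoy. The Dyck language $D_1'^*$ is not generated by any
matrix grammar of finite index. \emph{Inform. Comput.} 74, 1987.
\bibitem{Salomaa} A.~Salomaa. On the index of a context-free grammar and
language. \emph{Inform. Control} 14, 1969.
\bibitem{Wagner} K.~Wagner. On the intersection of the class of linear
context-free languages and the class of single-reset languages.
\emph{Inform. Process. Lett.} 23, 1986.
\bibitem{Yntema} M.~K. Yntema. Inclusion relations among families of
context-free languages. \emph{Inform. Control} 10, 1967.
\end{thebibliography}

\appendix
\section*{Appendix}

Appendix~\ref{app:constr} contains the constructions of
Section~\ref{sec:valid}. Appendix~\ref{app:lower} contains the lower bounds and
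their consequences.

\section{From Local Conditions to Grammars}\label{app:constr}

\subsection{Proof of Lemma~\ref{lem:invalid}}

A \emph{comparison language} is a language of the form
\[
\{w_0w_1w_2w_3w_4\mid w_0\$w_1\$w_2\$w_3\$w_4\in R,\
\varphi(w_1)\sim\psi(w_3)\},
\]
where $\$$ is a fresh letter, $R$ is regular,
$\varphi,\psi\colon\Sigma^*\to(\mathbb N,+)$ are morphisms and $\sim$ is one of
$<$, $=$, $>$. Every regular language is a comparison language.

Every comparison language is linear and single-reset. To see this, split $R$
according to the states that an automaton for it has at the four markers. This
reduces the claim to the case $R=R_0\$R_1\$R_2\$R_3\$R_4$ with all $R_j$ regular.
The relation $\sigma=\{(x,y)\mid\varphi(x)\sim\psi(y)\}$ is rational, and hence so
is
\[
\rho=(R_0\times\{\varepsilon\})\cdot\bigl(\sigma\cap(R_1\times R_3)\bigr)\cdot
(R_2\times R_4).
\]
The language equals $\{xy\mid(x,y)\in\rho\}$. Since $\psi(y^R)=\psi(y)$, it also
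equals $\{xy^R\mid(x,y)\in\rho'\}$, where
\[
\rho'=(R_0\times R_4^R)\cdot\bigl(\sigma\cap(R_1\times R_3^R)\bigr)\cdot
(R_2\times\{\varepsilon\}).
\]
It remains to write the invalid words as a finite union of comparison languages.

\smallskip\noindent{\bf The empty tail.}
Call any word of $e\,a^+\{0,1\}^+$ an opening record, and its mirror a closing
record. A word is \emph{well formatted} if it equals $f_1\#f_2\#r_1\cdots r_m$,
where $f_1,f_2\in a^+\{0,1\}^+$, the number of $a$'s in $f_1$ is odd, each $r_j$
is a record, $r_1$ is opening and $r_m$ is closing. This factorization is unique,
and the well-formatted words form a regular language.

For a field or record $r$, let $o(r)$ count its letters $a$ or $\bar a$, and let
$b(r)$ count its bits, barred or not. Put $B=o(f_1)$ and $\ell=|f_1|$. We claim
that a well-formatted word is valid if and only if the following conditions hold.
\begin{description}
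\item[(C1)] We have $o(f_2)=o(r_1)=o(r_m)=B$ and $|f_2|=\ell$. Every record $r$
has $b(r)=B$ and $o(r)+b(r)\le\ell$.
\item[(C2)] Any two consecutive records $r,r'$ satisfy the condition for their
types:
\[
\begin{array}{l@{\quad}l@{\qquad}l}
r&r'&\text{condition}\\\hline
\text{opening}&\text{opening}&o(r')=2\,o(r)\\
\text{opening}&\text{closing}&o(r')=o(r)\text{ and }2\,o(r)\ge\ell\\
\text{closing}&\text{opening}&o(r')=o(r)+b(r)\text{ and }o(r)\text{ is even}\\
\text{closing}&\text{closing}&o(r)=2\,o(r')+b(r')
\end{array}
\]
\item[(C3)] If $ez$ is an opening record, $p\le|f_1|$ and the $p$th letter of $z$
is a bit, then this bit is the $p$th letter of $f_1$. The same holds for closing
records $\overline{ez}$ and $f_2$.
\end{description}

Valid words are well formatted and satisfy (C1)--(C3). Conversely, assume
(C1)--(C3). Say that a record \emph{belongs to} $i$ if $o(r)=iB$. The first record
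is an opening record that belongs to $1$. The successor of each record is forced,
as follows.

An opening record of $i$ is followed by an opening record of $2i$ or a closing
record of $i$. The first case requires $2iB<\ell$ by (C1), and the second
requires $2iB\ge\ell$ by (C2). Now consider a closing record of $i$, and recall
that $B$ is odd. If $i$ is even, it is followed by an opening record of $i+1$. If
$i\ge3$ is odd, it is followed by a closing record of $(i-1)/2$. If $i=1$, it has
no successor, and by (C1) this is the only case in which it is last.

Hence the records follow the depth-first tour of the tree in which $i$ has
children $2i,2i+1$ exactly when $2iB<\ell$. Let $j\ge0$ be maximal with
$2jB<\ell$. The vertices of this tree are $1,\ldots,N$, where $N=2j+1$. The
maximality of $j$ gives $(N+1)B\ge\ell$, and (C1) applied to a record of $N$
gives $(N+1)B\le\ell$. Each field therefore consists of $a^B$ followed by $N$
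blocks of $B$ bits. By (C3), the two records of $i$ carry the $i$th blocks of
their respective fields. So the word is valid, which proves the claim.

The parity condition in (C2) is regular. Every other condition in (C1) and (C2)
compares a weighted letter count of one field or record with that of a later one.
Its violation is thus a finite union of comparison languages. A violation of (C3)
consists of a bit in a record and a different letter in the corresponding field,
at equal positions $p$. This is again a comparison language. The factor $w_1$
runs from the start of the field to the chosen letter, the factor $w_3$ runs from
the chosen bit to the $e$ or $\bar e$ of its record (exclusive), and their lengths
must be equal.

\smallskip\noindent{\bf Traces.}
A well-formatted word now continues with a nonempty sequence of configurations,
and we keep (C1)--(C3). The following conditions are regular: the first
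configuration is in $q_0c_1^*$, exactly the last one is halting, and each new
state is the one prescribed by the previous state and zero tests.

Two kinds of conditions remain. First, the number of letters $e$ in the word must
equal the number of letters $c_1$ in the first configuration. Second, consecutive
configurations must satisfy $n'_k=n_k+\delta_k$, where $\delta_k\in\{-1,0,1\}$ is
prescribed by the state and the zero tests. Both compare weighted letter counts
of two disjoint factors; the constant $1$ is obtained by giving weight $1$ to a
state letter. Their violations are therefore finite unions of comparison
languages. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Let $I$ be the set of invalid words, let $F=\{a,0,1\}^*$, and put
\[
K_{\mathrm{copy}}=\{f\#f\#z\mid f\in F,\ z\in\Sigma^*\},\qquad
K_{\mathrm{Dyck}}=F\,\#\,F\,\#\,\mathcal D\,\Theta^*.
\]
A valid word is in $K_{\mathrm{copy}}$ if and only if $\uu=\vv$. It is in
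$K_{\mathrm{Dyck}}$ if and only if $t_1\in\mathcal D$.

If $\uu=\vv$ then $t_1\in\mathcal D$, and the two records of each vertex are
matched with each other. The matching in a Dyck word depends only on which
letters are barred, and this pattern does not depend on the bits of $\uu$ and
$\vv$. Hence $t_1\in\mathcal D$ also implies $\uu=\vv$. We conclude that
\[
L_\tau=I\cup K_{\mathrm{copy}}=I\cup K_{\mathrm{Dyck}}.
\]
Since $K_{\mathrm{copy}}$ is single-reset, so is $L_\tau$, by
Lemma~\ref{lem:invalid}.

For the grammar, take the union of a linear grammar for $I$ and the following
grammar for $K_{\mathrm{Dyck}}$, where $b\in\{a,0,1\}$, $c\in A$ and
$\theta\in\Theta$:
\[
X\to bX\mid\#Y,\quad Y\to bY\mid\#Z,\quad Z\to Z\theta\mid D,\quad
D\to cD\bar c\mid DD\mid\varepsilon.
\]
When $\uu=\vv$, we derive $t_i$ from $D$ as follows. First produce the two records
of $i$ with the productions $D\to cD\bar c$. If $i$ is a leaf, erase $D$.
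Otherwise apply $D\to DD$, derive $t_{2i}$ completely, and then derive
$t_{2i+1}$. By induction, the index is at most the number of levels of the
subtree rooted at $i$. For $i=1$ this number is $\lfloor\log N\rfloor+1$. \qed

\section{Lower Bounds and Consequences}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:link}}

Let $\alpha$ be the lowest node whose span contains $I$, and let $\beta$ be the
lowest node whose span contains $J$. Since $|I|\ge2$, the node $\alpha$ has two
children whose spans both meet $I$. So its left child ends in $I$ and its right
child begins in $I$. The same holds for $\beta$ and $J$. In particular
$\alpha\ne\beta$.

Suppose that neither node separates $(I,J)$. Then the span of $\alpha$ meets $J$
and the span of $\beta$ meets $I$, so one node is a proper descendant of the
other. Assume that $\beta$ is below $\alpha$; the other case is symmetric. The
span of $\beta$ contains $J$, so $\beta$ is in the subtree of the right child of
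$\alpha$, whose span begins in $I$. As the span of $\beta$ meets $I$, it also
begins in $I$. The left child of $\beta$ therefore begins in $I$ and ends in $J$.
Its span has at least two positions, so it is a nonterminal node, and it links
$(I,J)$. \qed

\subsection{Proof of Lemma~\ref{lem:swap}}

After dropping repetitions, we may assume that the $r$ spans are distinct. Cut $T$
at the nodes $\mu_k$ and $T'$ at the nodes $\mu'_k$. In each tree this leaves a
top piece and one piece for each $k$. The piece for $k$ has the label of $\mu_k$
at its root. Its frontier consists of the letters at those positions of the span
of $\mu_k$ that lie in no smaller chosen span, interleaved with the labels of the
maximal smaller chosen spans. The top piece has the same description, with the
start symbol at its root.

Corresponding pieces of $T$ and $T'$ thus have the same root label, and their
frontiers differ only in the terminal letters. The terminal positions of a piece,
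if there are any, form one equivalence class. Taking each piece from either tree
gives a parse tree of the required word. \qed

\subsection{Proof of Lemma~\ref{lem:strahler}}

Fix a derivation. At any moment, call a node \emph{pending} if it is a nonterminal
occurrence of the current sentential form. Pending nodes are pairwise
incomparable. We show by induction on $s$ that, if the subtree of vertex $i$ has
$s$ levels, then at some moment at least $s$ nodes in the subtree of $\nu_i$ are
pending. For $s=1$, take a moment at which $\nu_i$ itself is pending.

For $s>1$, let $i',i''$ be the children of $i$. The induction hypothesis gives
moments $t'$ and $t''$ for them, and we may assume $t'\le t''$. Let $\delta$ be a
node in the subtree of $\nu_{i''}$ that is pending at $t''$. At moment $t'$, some
node $\mu$ is pending that is $\delta$ or an ancestor of $\delta$. This node is
not in the subtree of $\nu_{i'}$, because $\delta$ is not. It is not a proper
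ancestor of $\nu_{i'}$ either, because that subtree contains a pending node. Since
$\mu$ and $\nu_i$ lie on the branch leading to $\delta$, it follows that $\mu$ is
below $\nu_i$. Together with the $s-1$ pending nodes in the subtree of
$\nu_{i'}$, it gives $s$ pending nodes. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

Write $w(\uu,\vv)=W(\uu,\vv)\tau(N)$. For a vertex $i$, let $X_i$ and $Y_i$ be the
intervals occupied by $u_i$ and $v_i$ in the two fields. Let $P_i$ and $Q_i$ be
the intervals occupied by the bits of its opening and closing records. These
intervals have $B$ positions each and do not depend on $\uu,\vv$. The \emph{pairs
of $i$} are
\[
(X_i,Y_i),\qquad(X_i,Q_i),\qquad(Y_i,P_i),\qquad(P_i,Q_i).
\]
They are all the pairs made of a block holding $u_i$ and a block holding $v_i$.
For each $\uu$, fix a derivation of $w(\uu,\uu)$ of least index, and let $T_\uu$
be its parse tree. Say that $i$ is \emph{linked} in $T_\uu$ if some node links one
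of the pairs of $i$.

\smallskip\noindent{\bf Step 1: for some $\uu$, every vertex is linked.}
Suppose that $i$ is not linked in $T_\uu$. By Lemma~\ref{lem:link}, each pair of
$i$ has a separating node. Choose one for each pair, and call the list of their
labels and spans the \emph{signature} of $(\uu,i)$. There are at most
$(\kappa n^2)^4$ signatures.

Let $\uu\ne\uu'$ differ only in coordinate $i$. Suppose that $i$ is linked in
neither tree and that the two signatures are equal. The words $w(\uu,\uu)$ and
$w(\uu',\uu')$ agree outside the four blocks of $i$. Apply Lemma~\ref{lem:swap} to
the chosen nodes. No equivalence class meets both $X_i\cup P_i$ and
$Y_i\cup Q_i$, because each of the four pairs is separated. Take the classes that
meet $Y_i\cup Q_i$ from $w(\uu',\uu')$ and all others from $w(\uu,\uu)$. This gives
$w(\uu,\uu')\in L(G)$, contrary to the hypothesis.

Thus, once $i$ and the other coordinates are fixed, at most $\kappa^4n^8$ values
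of $u_i$ leave $i$ unlinked. The number of tuples $\uu$ with some unlinked vertex
is therefore at most $N\,2^{(N-1)B}\kappa^4n^8$. By (\ref{eq:count}), this is less
than $2^{NB}$. Fix $\uu$ such that every vertex is linked in $T_\uu$.

\smallskip\noindent{\bf Step 2: few links involve a field.}
If $i<j$ are on the same level, then
\[
X_i<X_j<Y_i<Y_j<P_i<Q_i<P_j<Q_j .
\]
A node linking $(X_i,Y_i)$ and a node linking $(X_j,Y_j)$ would have spans that
meet without being nested, which is impossible. The same applies to $(X_i,Q_i)$
and $(X_j,Q_j)$, and to $(Y_i,P_i)$ and $(Y_j,P_j)$. Call $i$ \emph{good} if some
node $\nu_i$ links $(P_i,Q_i)$. Since every vertex is linked, each level has at
most three vertices that are not good.

\smallskip\noindent{\bf Step 3: a complete subtree of good vertices.}
The levels $0,\ldots,h-1$ are complete, and they contain at most $3h$ vertices
that are not good. Let $d=\lfloor\log(3h)\rfloor+1$. If $d\ge h$, the claimed
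bound is not positive and there is nothing to prove. Otherwise, level $d$ has
$2^d>3h$ vertices. For one of them, the subtree cut off after level $h-1$ consists
of good vertices only. This subtree is complete and has $h-d$ levels.

If $i$, $2i$ and $2i+1$ are in this subtree, then
\[
P_i<P_{2i}<Q_{2i}<P_{2i+1}<Q_{2i+1}<Q_i .
\]
So the spans of $\nu_{2i}$ and $\nu_{2i+1}$ are nonempty, disjoint and properly
contained in the span of $\nu_i$. These two nodes are therefore incomparable
descendants of $\nu_i$. By Lemma~\ref{lem:strahler},
\[
\idx_G(w(\uu,\uu))\ge h-d\ge h-\log(3h)-1 . \tag*{\qed}
\]

\subsection{Proof of Theorems~\ref{thm:log} and~\ref{thm:slow}}

By Lemma~\ref{lem:upper}, the languages are context-free and single-reset. A direct
count gives $|W(\uu,\vv)|=(N^2+5N+2)B+2N+2$, so
\begin{equation}\label{eq:len}
N^2\le|W(\uu,\vv)|\le12BN^2 .
\end{equation}
For a valid word of length at most $n$, we thus have $N\le\sqrt n$ in
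Theorem~\ref{thm:log}, and $N\le m(n)$ in Theorem~\ref{thm:slow}. Both upper
bounds now follow from Lemma~\ref{lem:upper}. For the lower bounds, we first make
$G$ binary. This gives $\kappa\le|G|$ nonterminals and increases the index by at
most $1$.

For Theorem~\ref{thm:log}, let $h$ be maximal with $36h^24^h\le n$. Then
$\log n=O(h)$ and $h\ge\frac12\log n-\log\log n-O(1)$. Take $N=2^h-1$ and
$B=2h^2+1$. By (\ref{eq:len}), the corresponding words have length at most $n$.
Since $\kappa\le n^c$, the right-hand side of (\ref{eq:count}) is $2^{O(h)}$,
while the left-hand side exceeds $2^{2h^2}$. For large $n$,
Proposition~\ref{prop:main} therefore gives
\[
\idx_G(n)\ge h-\log(3h)-2\ge\tfrac12\log n-2\log\log n-O(1).
\]
This applies in particular to every fixed grammar for $L_0$, so $L_0$ has infinite
index.

For Theorem~\ref{thm:slow}, put $N=m(n)$ and $t=|\tau(N)|$, so that
$N^4\le t\le n$. Since the machine always halts, $N$ and $t$ tend to infinity with
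$n$. Choose an odd $B$ with $t^{1/4}\le B<t^{1/4}+2$. By (\ref{eq:len}), the
corresponding words have length at most $12(t^{1/4}+2)t^{1/2}+t$. For large $n$
this is at most $2t$, and $2^B>N\kappa^4(2t)^8$. Proposition~\ref{prop:main} gives
\[
\idx_G(2n)\ge\log N-\log\log N-O(1),
\]
which tends to infinity. \qed

\subsection{Proof of Corollary~\ref{cor:gre}}

We use the following standard consequence of pumping, here and in the proof of
Corollary~\ref{cor:least}.

\begin{lemma}\label{lem:short}
For every context-free language $K$ there is a constant $C$ with the following
property. If $n\ge1$ and at most $n$ positions of a word of $K$ are marked, then
deleting some unmarked positions yields a word of $K$ of length at most $Cn$.
\end{lemma}
\begin{proof}
Take a shortest word of $K$ obtainable by such deletions. If it is nonempty, take
its parse tree in a Chomsky normal form grammar for $K\setminus\{\varepsilon\}$
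with $\kappa$ nonterminals. Let $M(\nu)$ be the set of marked positions below a
nonterminal node $\nu$. By minimality, no two nodes on a branch have the same label
and the same set $M$.

The nonempty sets $M(\nu)$ are nested or disjoint, so there are fewer than $2n$ of
them. Each occurs at no more than $\kappa$ nodes. The nodes with
$M(\nu)=\emptyset$ thus form at most $2n\kappa$ maximal subtrees. Each of these has
height at most $\kappa$, and hence at most $2^\kappa$ leaves. The word therefore
has length at most $n+2n\kappa2^\kappa$. \qed
\end{proof}

Call a context-free language $K$ \emph{shallow} if there are constants $c,k$ such
that, for every $n\ge2$, some binary grammar $G_n$ has the following properties:
$|G_n|\le n^c$; $L(G_n)\subseteq K$; $L(G_n)$ contains all words of $K$ of length
at most $n$; and all its words have index at most $k$. By Theorem~\ref{thm:log},
$L_0$ is not shallow. We show that the shallow languages include the linear and
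the one-counter languages and are closed under substitution.

Linear languages are clearly shallow. Consider a one-counter automaton with $q$
states, whose steps change the counter by at most $1$, and which accepts with an
empty counter. In a shortest accepting run on a word of length at most $n$, the
counter never exceeds $(q(n+1))^2$. Indeed, fix a peak of the run. For each
positive height up to the peak, record the state and input position at the last
visit to that height before the peak and at the first visit after it. If two
heights had the same record, the two segments between them could be removed.
Storing the bounded counter in the state gives a right-linear grammar of
polynomial size. So one-counter languages are shallow.

Now let $K$ be shallow with index bound $k$, and let $\sigma$ be a substitution
whose values $\sigma(b)$ are shallow with index bound $k'$. A word $w\in\sigma(K)$
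of length at most $n$ factors as $w_1\cdots w_m$, where $w_j\in\sigma(b_j)$ and
$b_1\cdots b_m\in K$. Mark the positions with $w_j\ne\varepsilon$. By
Lemma~\ref{lem:short}, we may assume $m\le Cn$.

Take the grammar of $K$ for length $Cn$, and replace each terminal $b$ by the start
symbol of the grammar of $\sigma(b)$ for length $n$. The result is binary, has
polynomial size, generates all such words $w$, and generates only words of
$\sigma(K)$. Each outer step creates at most two inner start symbols. Completing
their derivations immediately, one after the other, gives index at most $k+k'+1$.
Hence $\sigma(K)$ is shallow. \qed

\subsection{Proof of Corollary~\ref{cor:slow}}

The function $g(N)=\min\{n\mid f(n)\ge N\}$ is computable. Let $\mathcal M$ compute
$g(N)+N^4$ in one of its counters and halt. Then $|\tau(N)|\ge g(N)+N^4$, so
$L_\tau$ has infinite index by Theorem~\ref{thm:slow}.

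In the grammar of Lemma~\ref{lem:upper}, invalid words have index $1$. A valid word
of $L_\tau$ of length at most $n$ satisfies $g(N)\le n$. Its index is therefore at
most $\log N+1\le N\le f(n)$. \qed

\subsection{Proof of Corollary~\ref{cor:least}}

\begin{lemma}\label{lem:image}
If $K$ is a rational image of $L(G)$, then there are a grammar $G'$ for $K$ and an
integer $C$ such that $\idx_{G'}(n)\le\idx_G(Cn)+3$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Take a transducer for the relation whose transitions read at most one letter and
write at most one letter. Its accepting runs with input in $L(G)$, viewed as words
of transitions, form a context-free language. Mark the transitions that write a
letter. By Lemma~\ref{lem:short}, every $y\in K$ with $|y|\le n$ is an output on
some input $x\in L(G)$ with $|x|\le Cn$.

Make $G$ binary and apply the usual product construction, with nonterminals
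$(p,X,q)$ for states $p,q$ of the transducer. When $X$ is a terminal or
$\varepsilon$, let $(p,X,q)$ be the start symbol of a right-linear grammar for the
outputs of the runs from $p$ to $q$ that read $X$. To derive $y$, follow a
derivation of $x$ and complete these right-linear derivations as soon as they
appear. This needs at most two additional nonterminal occurrences, and making $G$
binary costs one more. \qed
\end{proof}

Let $K$ have infinite index, and let $G_1,G_2,\ldots$ enumerate the grammars over
its alphabet. For $k\ge1$, let $g(k)$ be the least $n\ge k$ such that each $G_j$
with $j\le k$ either disagrees with $K$ on some word of length at most $n$, or
satisfies $\idx_{G_j}(n)>k$. Such an $n$ exists because $K$ has infinite index.
The condition is decidable for each $n$, since there are finitely many sentential
forms with at most $n$ terminals and at most $k$ nonterminals. Hence $g$ is
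computable.

Put $f(n)=\lceil\sqrt k\,\rceil$, where $k\ge1$ is least with $k\,g(k)\ge n$. This
function is computable, nondecreasing and unbounded. Let $L$ be the language that
Corollary~\ref{cor:slow} provides for $f$.

Suppose that $K$ is a rational image of $L$. By Lemma~\ref{lem:image}, some grammar
$G_j$ for $K$ satisfies $\idx_{G_j}(n)\le f(Cn)+3$ for all $n\ge1$. For every
$k\ge\max(j,C)$ we then have
\[
k<\idx_{G_j}(g(k))\le f(k\,g(k))+3\le\lceil\sqrt k\,\rceil+3,
\]
which is false for large $k$. \qed

\end{document}
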